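\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sub}[2]{[#1]^{\le #2}}
\newcommand{\Ch}{\operatorname{Ch}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[Thm]{Example}

\begin{document}

\title{Means on Stone spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An $n$-mean is a symmetric idempotent operation of arity~$n$; a
  semilattice has one for every~$n$. We construct a scattered compact
  space that has continuous $n$-means for all~$n$ but no continuous
  semilattice operation. We also construct a scattered compact space
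  that has separately continuous $n$-means for all~$n$ but no
  continuous $n$-mean for any $n\ge2$. This solves two problems of
  Banakh, Bonnet and Kubi\'s. Beyond scattered spaces, means turn out
  to be much further from semilattices. While every infinite compact
  semilattice contains a nontrivial convergent sequence, we prove in
  ZFC that there is an infinite separable Stone space with continuous
  means of all arities and no such sequence. It is the free Stone
  topological algebra on two generators with a totally symmetric mean
  of each arity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The problem of deciding which spaces carry a continuous mean goes back
to Aumann \cite{Aumann}, who showed that spheres of positive dimension
do not. The classical obstructions come from algebraic topology
\cite{Eckmann} and give no information on compact 0-dimensional
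spaces, that is, on Stone spaces. On these, the basic source of means
is a continuous semilattice operation, which yields continuous means
of all arities at once. Every metrizable Stone space has such an
operation, since it embeds in the real line.

Without metrizability, the topology may severely restrict the
operations. This was studied by van Douwen \cite{vanDouwen} for spaces
such as $\beta\mathbb N$ and by Banakh, Gutik and Rajagopalan
\cite{BGR} for scattered compact spaces. Answering a question
from~\cite{BGR}, Banakh, Bonnet and Kubi\'s \cite{BBK} exhibited a
scattered compact space with no continuous $n$-mean for any $n\ge2$.
They then asked whether a scattered compact space with continuous
$n$-means for all~$n$ must have a continuous semilattice operation
\cite[Problem~4]{BBK}. Recalling that a separately continuous
semilattice operation on a Stone space is continuous
\cite[II.1.5]{HMS}, they also asked whether a scattered compact space
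with a separately continuous $n$-mean must have a continuous one
\cite[Problem~5]{BBK}.

We answer both questions in the negative
(Theorems~\ref{t:no-semilattice} and~\ref{t:separate}). To do so, we
encode a finite family of mappings between two finite sets in the
topology of a scattered space, in such a way that every continuous
mean on the space has to respect those mappings.

The obstruction to a semilattice structure obtained in this way is a
finite one, and the space is in other respects very well behaved. One
may therefore ask whether means still impose on a compact space the
most basic topological consequence of a semilattice structure, namely
the presence of nontrivial convergent sequences when the space is
infinite. Such sequences also exist in infinite compact groups and,
more generally, in infinite compact spaces with a continuous Mal'tsev
operation, which are dyadic by a theorem of Uspenskij
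\cite{Uspenskij}. They exist as well in infinite Hausdorff continuous
images of supercompact spaces \cite{vDvM}. We do not know of a place
where the question for means is explicitly raised, nor of any earlier
answer to it. Most of the paper is devoted to showing that the answer
is again negative, even when means of all arities are present
(Theorem~\ref{t:main}). No set-theoretic hypothesis is needed.

The example is a relatively free Stone topological algebra in the
sense of Almeida and Kl\'ima \cite{AK}. From their work we take the
existence of such algebras and the description of continuity by the
condition that preimages of clopen sets be finite unions of boxes. The
main difficulty is quantitative. To separate infinitely many points
from infinitely many others, one has to handle infinitely many
neighborhoods with a single finite collection of boxes, and then do
the same for the sides of those boxes, and so on. This requires bounds
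on the number of boxes that do not depend on the neighborhoods.

The paper is laid out as follows. Section~\ref{sec:prelims} fixes
terminology. Section~\ref{sec:scattered} contains the scattered
examples, and the later sections do not depend on it.
Section~\ref{sec:free} explains how continuous functions on the free
algebra may be defined by recursion. The uniform bounds are obtained
in Section~\ref{sec:schemes} and applied to convergent sequences in
Section~\ref{sec:sequences}.

\section{Preliminaries}
\label{sec:prelims}

Compact spaces are Hausdorff and finite sets are discrete. Whenever we
take a minimum in a finite set, some linear order is understood to
have been fixed on it. A space is \emph{scattered} if each of its
nonempty subspaces has an isolated point. By a \emph{nontrivial
convergent sequence} we mean an injective one.

For $n\ge2$, an \emph{$n$-mean} on a set $X$ is a mapping
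$f:X^n\to X$ that is invariant under permutations of its arguments and
satisfies $f(x,\ldots,x)=x$. It is \emph{totally symmetric} if its
value depends only on the set of its arguments. A \emph{semilattice
operation} is an associative $2$-mean.

A \emph{mean algebra} is a nonempty set $X$ with a totally symmetric
$k$-mean $m_k$ for each $k\ge2$. No relation is assumed between the
operations of different arities. We write $\sub Xk$ for the set of all
nonempty subsets of~$X$ with at most $k$ elements, and we view $m_k$
as a mapping $\sub Xk\to X$ such that $m_k(\{x\})=x$. A mapping
defined on $\sub Xk$ is said to be continuous if the induced mapping
on~$X^k$ is. A \emph{Stone mean algebra} is a mean algebra on a Stone
space whose operations are continuous.

A \emph{labeling} of a Stone space is a continuous mapping into a
finite set. Given labelings $s$ and $g$ of a Stone mean algebra~$X$,
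we say that $s$ \emph{$k$-determines} $g$ if, for $A,A'\in\sub Xk$,
the equality $s(A)=s(A')$ implies $g(m_k(A))=g(m_k(A'))$. In that
case, comparing $A$ with its one-element subsets, we see that
\begin{equation}
  \label{eq:constant}
  \text{if $s$ is constant on $A$, then $g$ is constant on
    $A\cup\{m_k(A)\}$.}
\end{equation}
The next lemma is the box condition of \cite[Section~4]{AK}, in the
form in which we use it.

\begin{Lemma}
  \label{l:boxes}
  For each $k\ge2$, every labeling $g$ of a Stone mean algebra $X$ is
  $k$-determined by some labeling.
\end{Lemma}

\begin{proof}
  Each fiber of $g\circ m_k$ is clopen in~$X^k$, whence a finite union
  of products of clopen sets. Let $s$ send each point to the atom
  containing it in the finite Boolean algebra generated by all the
  factors of these products. Choose a point in each atom. The value of
  $g\circ m_k$ does not change when every argument is replaced by the
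  point chosen in its atom. By total symmetry, it follows that
  $g(m_k(A))$ depends only on~$s(A)$.
\end{proof}

The Stone mean algebras form a Stone pseudovariety in the sense
of~\cite{AK}, and it is defined by identities. The construction of
relatively free algebras in that paper therefore gives the following.

\begin{Thm}[{\cite[Subsection~3.1]{AK}}]
  \label{t:free}
  There is a Stone mean algebra $F$ with two elements, called its
  generators, that generate a dense subalgebra and are such that every
  mapping of the generators into a Stone mean algebra extends to a
  unique continuous homomorphism defined on~$F$.
\end{Thm}

For comparison with our results, we recall a well-known property of
semilattices.

\begin{Prop}
  \label{p:semilattice}
  An infinite compact space with a continuous semilattice operation
  $\wedge$ contains a nontrivial convergent sequence.
\end{Prop}

\begin{proof}
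  Since the order is closed, a monotone sequence has only one cluster
  point, and so it converges. We may thus assume that all chains are
  finite. Then there is a least element, and hence an element $c$ that
  is maximal among those with infinitely many upper bounds. By
  maximality, $c$ has infinitely many covers. Any two of them have
  meet~$c$, so every cluster point $z$ of an injective sequence of
  covers satisfies $z=z\wedge z=c$.
\end{proof}

\section{Scattered spaces}
\label{sec:scattered}

\subsection{The space of a template}
\label{sec:templates}

A \emph{template} $(U,P,\Phi)$ consists of a nonempty finite set~$U$,
a finite set $P$ with three distinct distinguished elements
$\alpha,\beta,\bot$, and a set $\Phi$ of mappings $U\to P$ that
separates the points of~$U$ and contains the constant mappings
$\bar\alpha$ and $\bar\beta$ with values $\alpha$ and~$\beta$. We view
both $U$ and $P$ as subsets of~$P^\Phi$: an element $u\in U$ is
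identified with the function $\varphi\mapsto\varphi(u)$, and an
element of~$P$ with the corresponding constant function. Let
\begin{displaymath}
  R=U\cup P\cup
  \{r\in P^\Phi: r(\bar\alpha)=\bot\text{ or }r(\bar\beta)=\bot\}.
\end{displaymath}
Note that
\begin{equation}
  \label{eq:U}
  U=\{r\in R: r(\bar\alpha)=\alpha\text{ and }r(\bar\beta)=\beta\}.
\end{equation}

Denote by $\Phi^*$ and $\Phi^\omega$ the sets of finite and of
infinite words over the alphabet~$\Phi$, and by $\le$ the prefix
order. The \emph{space of the template} has underlying set
\begin{displaymath}
  X=(\Phi^*\times R)\cup(\Phi^\omega\times P)\cup\{\infty\}.
\end{displaymath}
For $x=(s,r)\in X$ and a finite or infinite word $t\ge s$, define
$x_t\in R$ as follows: if $t=s$, then $x_t=r$; if $s\varphi\le t$ with
$\varphi\in\Phi$, then $x_t$ is the constant~$r(\varphi)$. For
$a\in\Phi^\omega$ and $p\in P$, let
\begin{displaymath}
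  B(a,p)=\{x=(s,r)\in X: s\le a,\ x_a=p\}.
\end{displaymath}
This set consists of $(a,p)$ and infinitely many points of
$\Phi^*\times R$. Two distinct such sets have finite intersection, and
they are disjoint if they involve the same word~$a$.

We give $X$ the usual topology of an almost disjoint family
\cite{Mrowka}. The points of $\Phi^*\times R$ are isolated, the basic
neighborhoods of $(a,p)$ are the cofinite subsets of $B(a,p)$ that
contain it, and $X$ is the one-point compactification of the resulting
locally compact space. Thus $X$ is a separable scattered Stone space,
whose second derived set is~$\{\infty\}$. The sets $B(a,p)$ and the
singletons in $\Phi^*\times R$ are clopen and separate points, so they
generate the Boolean algebra of clopen subsets of~$X$.

\begin{Prop}
  \label{p:template-means}
  Let $(U,P,\Phi)$ be a template in which $U$ and $P$ are mean
  algebras and $\Phi$ consists of homomorphisms. Suppose that
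  $m_k(A)=\bot$ whenever $A\in\sub Pk$ has at least two elements and
  meets $\{\alpha,\beta,\bot\}$. Then $R$ is a subalgebra of~$P^\Phi$,
  and $X$ is a Stone mean algebra under the following operations. If
  $\infty\notin A$ and the first components of the members of~$A$ form
  a chain with largest element~$t$, then
  \begin{displaymath}
    m_k(A)=\bigl(t,m_k(\{x_t:x\in A\})\bigr);
  \end{displaymath}
  in all other cases, $m_k(A)=\infty$.
\end{Prop}

\begin{proof}
  Both $U$ and $P$ are subalgebras of~$P^\Phi$. Let $A\in\sub Rk$ be
  contained in neither of them. If a member of~$A$ has value $\bot$ at
  $\bar\alpha$ or at~$\bar\beta$, then so does $m_k(A)$. Otherwise,
  $A$ contains some $u\in U$ and some $p\in P$. These differ at one of
  $\bar\alpha$ and~$\bar\beta$, and there $m_k(A)$ has value~$\bot$.
  Hence $R$ is a subalgebra. It follows that the operations on~$X$ are
  well-defined totally symmetric means.

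  To prove continuity, it suffices to consider the preimages in~$X^k$
  of the generating clopen sets. The preimage of a point of
  $\Phi^*\times R$ is a finite set of isolated points. Next, since
  evaluation at a letter is a homomorphism $R\to P$, we have
  $m_k(A)\in B(a,p)$ if and only if every member of~$A$ is a pair
  whose first component is a prefix of~$a$ and
  $m_k(\{x_a:x\in A\})=p$. Hence the preimage of $B(a,p)$ is the
  finite union of the clopen boxes
  $B(a,p_1)\times\cdots\times B(a,p_k)$ such that
  $m_k(p_1,\ldots,p_k)=p$.
\end{proof}

Conversely, a category argument shows that every continuous mean
on~$X$ respects the template above some node of the tree~$\Phi^*$.

\begin{Prop}
  \label{p:rigidity}
  Let $f$ be a continuous $n$-mean on the space $X$ of an arbitrary
  template $(U,P,\Phi)$. There are a word $s_0\in\Phi^*$ and a
  symmetric partial $n$-ary operation $\tau$ on~$P$ with the following
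  property. For every finite word $s\ge s_0$ and all
  $u_1,\ldots,u_n\in U$, there is $u\in U$ such that
  \begin{displaymath}
    f\bigl((s,u_1),\ldots,(s,u_n)\bigr)=(s,u)
  \end{displaymath}
  and $\tau(\varphi(u_1),\ldots,\varphi(u_n))=\varphi(u)$ for every
  $\varphi\in\Phi$.
\end{Prop}

\begin{proof}
  For $a\in\Phi^\omega$, define a partial operation $\tau_a$ on~$P$ by
  \begin{displaymath}
    \tau_a(p_1,\ldots,p_n)=p
    \iff f\bigl((a,p_1),\ldots,(a,p_n)\bigr)\in B(a,p).
  \end{displaymath}
  It is symmetric and satisfies $\tau_a(p,\ldots,p)=p$. The set $P$ is
  finite and each $f^{-1}(B(a,p))$ is clopen. Hence there is an
  integer $N_a$ such that, whenever $s\varphi\le a$, $|s|\ge N_a$,
  $u_1,\ldots,u_n\in U$ and $p\in P$, we have
  \begin{equation}
    \label{eq:tau}
    f\bigl((s,u_1),\ldots,(s,u_n)\bigr)\in B(a,p)
    \iff \tau_a(\varphi(u_1),\ldots,\varphi(u_n))=p.
  \end{equation}
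  There are only countably many possible pairs $(N_a,\tau_a)$. By the
  Baire category theorem in the product space~$\Phi^\omega$, there is
  a pair $(N,\tau)$ such that
  $E=\{a:(N_a,\tau_a)=(N,\tau)\}$ is somewhere dense. Choose $s_0$, of
  length at least~$N$, such that every finite extension of~$s_0$ is a
  prefix of a member of~$E$.

  Let $s\ge s_0$ be finite and put $x=f((s,u_1),\ldots,(s,u_n))$. Take
  $a,b\in E$ extending $s\bar\alpha$ and $s\bar\beta$, respectively.
  By~\eqref{eq:tau}, we have $x\in B(a,\alpha)\cap B(b,\beta)$. Thus
  $x=(t,u)$ with $t\le s$ and $u\in R$. If $t$ were a proper prefix
  of~$s$, then we would have $\alpha=x_a=x_b=\beta$. So $t=s$, and
  $u\in U$ by~\eqref{eq:U}. Finally, given $\varphi\in\Phi$, take
  $c\in E$ extending~$s\varphi$. Then $x\in B(c,\varphi(u))$, and
  \eqref{eq:tau} gives the required equality.
\end{proof}

\subsection{Two problems of Banakh, Bonnet and Kubi\'s}
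\label{sec:BBK}

It remains to choose suitable templates. The first choice solves
\cite[Problem~4]{BBK}.

\begin{Thm}
  \label{t:no-semilattice}
  There is a separable scattered compact space that has a continuous
  totally symmetric $n$-mean for every $n\ge2$ but no continuous
  semilattice operation.
\end{Thm}

\begin{proof}
  Let $U=\{u,v,z\}$, with $m_k(A)=z$ whenever $|A|\ge2$. Let $P$
  consist of $\alpha,\beta,\bot$ and six further elements $p_i,q_i$
  ($i\in\mathbb Z/3\mathbb Z$). Any two of the three sets
  $T_i=\{p_i,q_i,p_{i+1}\}$ have just one common element. Hence we may
  make $P$ a mean algebra by putting, for $|A|\ge2$,
  \begin{displaymath}
    m_k(A)=
    \begin{cases}
      p_{i+1}&\text{if $A\subseteq T_i$,}\\
      \bot&\text{if $A$ is contained in no $T_i$.}
    \end{cases}
  \end{displaymath}
  Let $\Phi$ consist of $\bar\alpha$, $\bar\beta$ and the six
  homomorphisms
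  \begin{displaymath}
    \varphi_i:(u,v,z)\mapsto(p_i,q_i,p_{i+1}),\qquad
    \psi_i:(u,v,z)\mapsto(q_i,p_i,p_{i+1}).
  \end{displaymath}
  By Proposition~\ref{p:template-means}, the space $X$ of this
  template has the required means.

  Let $f$ be any continuous $2$-mean on~$X$, and take $s_0$ and $\tau$
  as in Proposition~\ref{p:rigidity}. For a finite word $s\ge s_0$, we
  have $f((s,u),(s,v))=(s,r)$ for some $r\in U$ such that
  \begin{displaymath}
    \varphi_0(r)=\tau(p_0,q_0)=\tau(q_0,p_0)=\psi_0(r).
  \end{displaymath}
  This forces $r=z$. Let $a$ be an infinite extension of~$s_0$ in
  which every letter occurs infinitely often. Taking limits along the
  words $s$ such that $s\varphi_i\le a$, we obtain
  \begin{displaymath}
    f\bigl((a,p_i),(a,q_i)\bigr)=(a,p_{i+1})
    \qquad(i\in\mathbb Z/3\mathbb Z).
  \end{displaymath}
  If $f$ were the meet of a semilattice, then we would have
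  $(a,p_{i+1})<(a,p_i)$ in its order for all three values of~$i$,
  which is impossible.
\end{proof}

By the joint continuity theorem \cite[II.1.5]{HMS} quoted in the
introduction, this space has no separately continuous semilattice
operation either. The second choice of templates solves
\cite[Problem~5]{BBK}, for all arities simultaneously.

\begin{Thm}
  \label{t:separate}
  There is a separable scattered compact space that, for every
  $n\ge2$, has a separately continuous totally symmetric $n$-mean but
  no continuous $n$-mean.
\end{Thm}

\begin{proof}
  Fix $n\ge2$ and let the indices $i,j$ range over
  $\mathbb Z/n\mathbb Z$. Let $U$ consist of $n$ elements~$u_i$, and
  let $P$ consist of $\alpha,\beta,\bot$ and $n$ further
  elements~$p_i$. Let $\Phi$ consist of $\bar\alpha$, $\bar\beta$ and
  the mappings $\varphi_j:u_i\mapsto p_{i+j}$. Denote by $X_n$ the
  space of this template. If $X_n$ had a continuous $n$-mean, then
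  Proposition~\ref{p:rigidity} would give a symmetric partial
  operation $\tau$ and an index $i$ such that
  $\tau(p_j,p_{j+1},\ldots,p_{j+n-1})=p_{i+j}$ for all~$j$. This is
  impossible, as the left side does not depend on~$j$.

  Now add an element $z$ to~$U$. Extend $\bar\alpha$ and $\bar\beta$
  as constant mappings and put $\varphi_j(z)=\bot$. For $|A|\ge2$, let
  $m_k(A)=z$ in $U\cup\{z\}$ and $m_k(A)=\bot$ in~$P$.
  Proposition~\ref{p:template-means} applies to the enlarged template,
  whose space is obtained from $X_n$ by adding the isolated points
  $(t,z)$ with $t\in\Phi^*$. Suppose that $A\in\sub{X_n}k$ and
  $m_k(A)=(t,z)$. Evaluating at $\bar\alpha$ and $\bar\beta$ and
  using~\eqref{eq:U}, we see that $x_t\in U$ for every $x\in A$. As no
  element of~$U$ is a constant function, it follows that
  $A\subseteq\{t\}\times U$; moreover, $|A|\ge2$. Change the value of
  $m_k$ at all such sets to~$\infty$. The result is a totally
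  symmetric $k$-mean on~$X_n$. It is separately continuous because,
  once all but one of the arguments are fixed, the change affects only
  finitely many isolated values of the remaining argument.

  Let $Y$ be the one-point compactification of the topological sum of
  the spaces~$X_n$. Extend their $k$-means to~$Y$ by sending every set
  that is not contained in a single $X_n$ to the new point at
  infinity. The extended means are separately continuous. On the other
  hand, $X_n$ is a retract of~$Y$, so a continuous $n$-mean on~$Y$
  would induce one on~$X_n$.
\end{proof}

\section{The free Stone mean algebra}
\label{sec:free}

In the rest of the paper, $F$ is the algebra of Theorem~\ref{t:free}
and all labelings are defined on~$F$.

\begin{Lemma}
  \label{l:infinite}
  The space $F$ is separable and infinite.
\end{Lemma}

\begin{proof}
  The subalgebra generated by the two generators is countable and
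  dense. On $\{0,\ldots,n\}$, put $m_k(\{i-1,i\})=i+1$ for $1\le i<n$,
  and $m_k(A)=\min A$ for all other sets~$A$. This algebra is
  generated by $0$ and~$1$, so it is an image of~$F$ for
  every~$n\ge1$.
\end{proof}

From now on, freeness is used only through the following lemma. For a
subset $B$ of a product $F\times W$, we write $B_F$ and $B_W$ for its
two projections.

\begin{Lemma}
  \label{l:recursion}
  Let $W$ be a Stone space and $Z$ a closed subset of $F\times W$ such
  that $Z_F=F$. For each $k\ge2$, let $\mu_k:\sub Zk\to W$ be a
  continuous mapping such that
  \begin{enumerate}[(1)]
  \item $\mu_k(\{(y,v)\})=v$ for all $(y,v)\in Z$;
  \item $(m_k(B_F),\mu_k(B))\in Z$ for all $B\in\sub Zk$.
  \end{enumerate}
  Then there is a continuous mapping $w:F\to W$ whose graph is
  contained in~$Z$ and which satisfies
  \begin{displaymath}
    w(m_k(A))=\mu_k\bigl(\{(a,w(a)):a\in A\}\bigr)
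    \qquad(k\ge2,\ A\in\sub Fk).
  \end{displaymath}
\end{Lemma}

\begin{proof}
  The operations $B\mapsto(m_k(B_F),\mu_k(B))$ make $Z$ a Stone mean
  algebra for which the projection onto~$F$ is a homomorphism. Choose
  a point of~$Z$ above each generator and extend this choice to a
  continuous homomorphism $F\to Z$. Its composite with the projection
  fixes the generators, so it is the identity. Hence the homomorphism
  has the form $y\mapsto(y,w(y))$, and $w$ is as required.
\end{proof}

We say that $x\in F$ is \emph{$k$-reducible} if $x=m_k(A)$ for some
$A$ with $2\le|A|\le k$. A first application of the lemma shows that
such a set $A$ is unique.

\begin{Prop}
  \label{p:unique}
  If $A,A'\in\sub Fk$ have at least two elements each and
  $m_k(A)=m_k(A')$, then $A=A'$.
\end{Prop}

\begin{proof}
  Take a labeling $s$ that is injective on $A\cup A'$. Let $W$ be the
  set of all subsets of~$s(F)$ and let $Z=F\times W$. For each
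  $j\ge2$, put $\mu_j(B)=s(B_F)$ if this set has at least two
  elements, and $\mu_j(B)=\min B_W$ otherwise. The mapping given by
  Lemma~\ref{l:recursion} satisfies
  $s(A)=w(m_k(A))=w(m_k(A'))=s(A')$. Hence $A=A'$.
\end{proof}

\section{Schemes of bounded size}
\label{sec:schemes}

Iterating Lemma~\ref{l:boxes} produces labelings each of which
determines the previous ones, but gives no control on their numbers of
values. In this section we recover such control near any given point.

\subsection{Schemes and towers}
\label{sec:towers}

A \emph{scheme of depth $d$} is a family
$(D_e,\lambda_e)_{0\le e\le d}$ of clopen subsets $D_e$ of~$F$ and
labelings $\lambda_e$ such that the following conditions hold whenever
$k\ge2$, $e+k\le d$, $A\in\sub Fk$ and $m_k(A)\in D_e$:
\begin{enumerate}[({S}1)]
\item $A\subseteq D_{e+k}$;
\item if $A'\in\sub Fk$, $m_k(A')\in D_e$ and
  $\lambda_{e+k}(A')=\lambda_{e+k}(A)$, then
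  $\lambda_e(m_k(A'))=\lambda_e(m_k(A))$;
\item if $\lambda_{e+k}$ is constant on~$A$, then $A\subseteq D_e$.
\end{enumerate}
In the situation of (S3), we may apply (S2) to the one-element subsets
of~$A$, and so $\lambda_e$ is constant on $A\cup\{m_k(A)\}$.

A \emph{tower of depth $d$} is a family $(f_e)_{0\le e\le d}$ of
labelings such that $f_e$ factors through $f_{e+1}$ for $e<d$, and
$f_{e+k}$ $k$-determines $f_e$ whenever $k\ge2$ and $e+k\le d$. Given
a function $K:\mathbb N\to\mathbb N$, a scheme or a tower is
\emph{$K$-bounded} if its labeling of index~$e$ takes at most $K(e)$
values, for every $e\le d$. We write $K^*(e)=K(0)K(1)\cdots K(e)$.

A \emph{system of rules} consists of nonempty finite sets $\Lambda_e$
($e\ge0$) and mappings $\rho_{e,k}$ from the power set of
$\Lambda_{e+k}$ to~$\Lambda_e$ ($e\ge0$, $k\ge2$). A scheme of
depth~$d$ \emph{follows} these rules if each $\lambda_e$ takes its
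values in~$\Lambda_e$ and
\begin{displaymath}
  \lambda_e(m_k(A))=\rho_{e,k}(\lambda_{e+k}(A))
  \quad\text{whenever $e+k\le d$ and $m_k(A)\in D_e$.}
\end{displaymath}
By (S2), every scheme follows some system of rules. The point of the
definition is that infinitely many schemes following the same rules
can be glued together.

\begin{Prop}
  \label{p:gluing}
  Let $(D^n_e,\lambda^n_e)_{e\le d_n}$, for $n$ in an index set, be
  schemes of pairwise distinct depths $d_n$ that follow the same
  system of rules. Suppose that, for each~$e$, the sets $D^n_e$ with
  $d_n\ge e$ are pairwise disjoint. Then there are labelings
  $w_e:F\to\Lambda_e$ ($e\ge0$) such that
  \begin{enumerate}[(1)]
  \item $w_e$ agrees with $\lambda^n_e$ on~$D^n_e$ whenever
    $e\le d_n$;
  \item if $e+k\le d_n$ for all~$n$, then the labeling
    $(w_e,w_{e+k})$ $k$-determines~$w_e$.
  \end{enumerate}
\end{Prop}

\begin{proof}
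  Let $W=\prod_{e\ge0}\Lambda_e$. Let $Z$ consist of all
  $(y,v)\in F\times W$ such that $v_e=\lambda^n_e(y)$ whenever
  $e\le d_n$ and $y\in D^n_e$. This is an intersection of clopen sets,
  and $Z_F=F$ by disjointness. Given $B\in\sub Zk$, put $A=B_F$ and
  $y=m_k(A)$, and let $B_e$ be the projection of $B_W$ on~$\Lambda_e$.
  Define the coordinate of index~$e$ of $\mu_k(B)$ by the first of the
  following clauses that applies:
  \begin{enumerate}[(a)]
  \item it is $\lambda^n_e(y)$ if $y\in D^n_e$ for some $n$ with
    $e\le d_n<e+k$;
  \item it is $\rho_{e,k}(B_{e+k})$ if $|B_{e+k}|\ge2$;
  \item it is $\min B_e$.
  \end{enumerate}
  For fixed $e$ and~$k$, clause (a) involves only finitely many
  schemes, so $\mu_k$ is continuous. If $B=\{(y,v)\}$, then (a) or (c)
  applies and gives~$v_e$.

  We check that $(y,\mu_k(B))\in Z$. Suppose that $y\in D^n_e$. If
  $d_n<e+k$, then (a) gives the required value. Otherwise, (a) does
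  not apply, by disjointness. By (S1) and the definition of~$Z$, we
  have $B_{e+k}=\lambda^n_{e+k}(A)$. If this set has at least two
  elements, then (b) gives $\lambda^n_e(y)$ because the scheme follows
  the rules. If not, then $A\subseteq D^n_e$ by~(S3), so that
  $B_e=\lambda^n_e(A)=\{\lambda^n_e(y)\}$ and (c) gives the same
  value.

  Let the $w_e$ be the coordinates of the mapping provided by
  Lemma~\ref{l:recursion}. Property (1) holds because its graph lies
  in~$Z$. Under the hypothesis of~(2), clause (a) never applies, and
  the other two clauses depend only on $B_e$ and~$B_{e+k}$.
\end{proof}

\begin{Cor}
  \label{c:tower}
  For every $K$-bounded scheme $(D_e,\lambda_e)_{e\le d}$, there is a
  $K^*$-bounded tower $(f_e)_{e\le d}$ such that $f_0$ agrees with
  $\lambda_0$ on~$D_0$.
\end{Cor}

\begin{proof}
  Apply Proposition~\ref{p:gluing} to this scheme alone, with
  $\Lambda_e=\lambda_e(F)$ for $e\le d$, and put
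  $f_e=(w_0,\ldots,w_e)$.
\end{proof}

\subsection{Coding the points}
\label{sec:code}

We next attach an infinite word to each point of~$F$. A finite prefix
of the word of $m_k(A)$ will either be shared by all members of~$A$ or
indicate a specific place where they differ.

Throughout this subsection, we fix an integer $d\ge1$, a labeling
$h:F\to\{0,1\}$, and a labeling $s$ that $k$-determines $h$ for
$2\le k\le d$. Put $s_k=s$ for these values of~$k$. For $k>d$, use
Lemma~\ref{l:boxes} to choose a labeling $s_k$ that
$k$-determines~$h$. Choose an integer $L\ge2$ and give distinct binary
words of length $L-1$ as \emph{names} to the subsets of~$s(F)$.

Let $\Sigma=\{0,1,\#\}$. For $C\subseteq\Sigma^\omega$, denote by
$C|\ell$ the set of prefixes of length~$\ell$ of the members of~$C$.
For $C\in\sub{\Sigma^\omega}k$, we define an infinite binary word
$\langle C\rangle_k$ made of blocks of length~$3k$. Its $\ell$th block
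has three bits for each $c\in C|(\ell-1)$, taken in lexicographic
order, which tell which of $c0$, $c1$, $c\#$ belong to~$C|\ell$; the
rest of the block is filled with zeros. Thus,
\begin{equation}
  \label{eq:blocks}
  \text{the first $\ell$ blocks of $\langle C\rangle_k$ and the set
    $C|\ell$ determine each other.}
\end{equation}

\begin{Lemma}
  \label{l:code}
  There is a continuous mapping $w:F\to\Sigma^\omega$ such that the
  first letter of $w(y)$ is always~$h(y)$ and the following hold for
  $A\in\sub Fk$, $y=m_k(A)$ and $C=w(A)$.
  \begin{enumerate}[({W}1)]
  \item If $s_k$ is constant on~$A$ and $C=\{v\}$, then $w(y)=v$.
  \item If $s_k$ is constant on~$A$ and $|C|\ge2$, then
    $w(y)=u\,\#\,\langle C'\rangle_k$, where $u$ is the longest common
    prefix of the members of~$C$ and $C=uC'$.
  \item If $s_k$ is not constant on~$A$, then
    $w(y)=h(y)\,c\,\langle C\rangle_k$, where $c$ is the name of
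    $s(A)$ if $k\le d$, and $c=0^{L-1}$ if $k>d$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $W=\Sigma^\omega$ and let $Z$ consist of the pairs $(y,v)$ such
  that $v$ begins with~$h(y)$. Define $\mu_k(B)$ by the formulas in
  (W1)--(W3), with $A=B_F$ and $C=B_W$. The condition that $s_k$ be
  constant on~$A$ is clopen. Where it holds, the prefix of length $r$
  of $\mu_k(B)$ depends only on~$C|r$, by~\eqref{eq:blocks}. Where it
  fails, that prefix depends only on $s_k(A)$ and~$C|r$. Hence $\mu_k$
  is continuous. Condition (1) of Lemma~\ref{l:recursion} is clear.
  Condition (2) holds by definition in case (W3), and by
  \eqref{eq:constant} in the other two cases.
\end{proof}

For a finite word~$p$, let $[p]$ be the clopen set of all $y\in F$
such that $p$ is a prefix of~$w(y)$.

Suppose that $|p|\ge L$ and $2\le k\le d$. We define a set $\Ch_k(p)$
of \emph{children} of~$p$. If $\#$ occurs in~$p$, write $p=u\#p'$ with
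$p'$ binary. Otherwise, let $u$ be the empty word and let $p'$ be
obtained from $p$ by removing its first $L$ letters. Put
$\ell=\lfloor|p'|/3k\rfloor$. If the first $\ell$ blocks of~$p'$ are
those of some word $\langle C\rangle_k$, let
\begin{displaymath}
  \Ch_k(p)=\{uc\sigma: c\in C|\ell,\ \sigma\in\Sigma\},
\end{displaymath}
which does not depend on the choice of~$C$, by~\eqref{eq:blocks}. If
there is no such~$C$, let $\Ch_k(p)=\emptyset$. There are at most $3k$
children, and they all have the same length
\begin{equation}
  \label{eq:length}
  |u|+\ell+1\ge\frac{|p|-L}{3k}.
\end{equation}

\begin{Lemma}
  \label{l:children}
  Let $|p|\ge L$, $2\le k\le d$, and let $A\in\sub Fk$ satisfy
  $m_k(A)\in[p]$. Then one of the following holds:
  \begin{enumerate}[(a)]
  \item $s$ is constant on~$A$, and $A\subseteq[p]$;
  \item $s$ is constant on~$A$, and $A$ is covered by the sets $[q]$
    with $q\in\Ch_k(p)$ and meets at least two of them;
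  \item $s$ is not constant on~$A$, the letters of~$p$ in positions
    $2,\ldots,L$ spell the name of~$s(A)$, and $A$ is covered by the
    sets $[q]$ with $q\in\Ch_k(p)$.
  \end{enumerate}
  Moreover, let $\chi$ be the labeling that records membership in
  $[p]$ and in each $[q]$ with $q\in\Ch_k(p)$. Suppose that
  $A'\in\sub Fk$ satisfies $\chi(A')=\chi(A)$ and that either $s$ is
  constant on each of $A$ and~$A'$, or $s(A')=s(A)$. Then
  $m_k(A')\in[p]$.
\end{Lemma}

\begin{proof}
  We use the notation $u$, $p'$, $\ell$ from the definition of
  children, and prove both assertions together.

  Suppose first that $s$ is constant on~$A$ and that the members of
  $w(A)$ agree in their first $|p|$ letters. By (W1) or (W2), these
  letters spell~$p$, so (a) holds. The hypotheses on~$A'$ then show
  that $s$ is constant on~$A'$ and $A'\subseteq[p]$, whence
  $m_k(A')\in[p]$.

  Suppose next that $s$ is constant on~$A$ but that the members of
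  $w(A)$ do not agree so far. The letter $\#$ displayed in (W2) then
  falls within~$p$, and no $\#$ follows it. Hence $u$ is the longest
  common prefix of the members of $w(A)$ and, writing $w(A)=uC'$, the
  word $p'$ is a prefix of $\langle C'\rangle_k$. By~\eqref{eq:blocks},
  each member of $w(A)$ begins with a child of~$p$. At least two
  children occur, since children are longer than~$u$. So (b) holds.
  The equality $\chi(A')=\chi(A)$ shows that $w(A')$ and $w(A)$ have
  the same set of prefixes of length $|u|+\ell+1$. Thus (W2) applies
  to~$A'$, with the same word $u$ and the same first $\ell+1$ blocks
  after the letter~$\#$. As $|p'|<3k(\ell+1)$, we get $m_k(A')\in[p]$.

  Finally, suppose that $s$ is not constant on~$A$. By (W3), the word
  $p$ is binary and $p'$ is a prefix of $\langle w(A)\rangle_k$, which
  gives~(c). Now $s(A')=s(A)$, so (W3) also applies to~$A'$, and it
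  yields the same first $L$ letters because $s$ $k$-determines~$h$.
  From $\chi(A')=\chi(A)$ we get $w(A')|(\ell+1)=w(A)|(\ell+1)$, and
  again $m_k(A')\in[p]$.
\end{proof}

\subsection{A uniform bound}
\label{sec:bound}

Define functions $N$ and $K$ recursively by $N(0)=2$, $K(0)=4$ and,
for $e\ge1$,
\begin{displaymath}
  N(e)=(1+3e^2)\,N(e-1),\qquad
  K(e)=2^{N(e)}\,K^*(e-1)^{(eN(e))^2}.
\end{displaymath}
In what follows, $K$ always denotes this function. What matters is
that it depends neither on the depth nor on the other data in the next
statement.

\begin{Thm}
  \label{t:bounded}
  For every $d\ge0$, every labeling~$g$, and all $y,y'\in F$, there is
  a $K$-bounded scheme $(D_e,\lambda_e)_{e\le d}$ such that
  \begin{enumerate}[(1)]
  \item $y,y'\in D_0$, and $\lambda_0(y)\ne\lambda_0(y')$ if
    $y\ne y'$;
  \item if $e+k\le d$, $A\in\sub Fk$, $m_k(A)\in D_e$ and
    $\lambda_{e+k}$ is constant on~$A$, then $g$ is constant on
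    $A\cup\{m_k(A)\}$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  We use induction on~$d$. Choose a labeling $h:F\to\{0,1\}$ such that
  $h(y)\ne h(y')$ if $y\ne y'$. For $d=0$, take $D_0=F$ and
  $\lambda_0=h$.

  Let $d\ge1$. By the induction hypothesis and
  Corollary~\ref{c:tower}, the initial labelings $f_0$ of the
  $K^*$-bounded towers of depth $d-1$ separate the points of~$F$. The
  pairs of points distinguished by a given labeling form a compact
  subset of~$F^2$, so every labeling factors through a finite tuple of
  such initial labelings. In view of Lemma~\ref{l:boxes}, there is
  therefore a finite family $(f^j_e)_{e\le d-1}$ ($j\in J$) of
  $K^*$-bounded towers such that $s=(f^j_0)_{j\in J}$ $k$-determines
  both $g$ and $h$ for $2\le k\le d$. We apply
  Subsection~\ref{sec:code} to $d$, $h$ and~$s$. There is no bound on
  the size of~$J$, but only a bounded part of it will enter the
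  scheme.

  Put $r_d=L$ and $r_{e-1}=L+3d\,r_e$ for $1\le e\le d$. Let $P_0$
  consist of the prefixes of length $r_0$ of $w(y)$ and~$w(y')$, and
  let
  \begin{displaymath}
    P_e=P_{e-1}\cup\bigcup_{p\in P_{e-1}}\ \bigcup_{2\le k\le e}\Ch_k(p)
    \qquad(1\le e\le d).
  \end{displaymath}
  By~\eqref{eq:length}, the words in $P_e$ have length at least
  $r_e\ge L$, so their children are defined. We have $|P_e|\le N(e)$.
  Moreover, if $p\in P_e$ and $e+k\le d$, then $P_{e+k}$ contains $p$
  and all members of $\Ch_k(p)$.

  Let $S_e$ be the union of those subsets of $s(F)$ with at most $e$
  elements whose name appears in positions $2,\ldots,L$ of some word
  in~$P_e$. These sets increase with~$e$, and $|S_e|\le eN(e)$. For
  each pair of distinct elements of~$s(F)$, fix a coordinate $j\in J$
  at which they differ. Let $J_e$ be the set of coordinates so
  attached to pairs of elements of~$S_e$. The sets $J_e$ also increase
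  with~$e$, we have $J_0=\emptyset$ and $|J_e|\le(eN(e))^2$, and the
  projection on the coordinates in~$J_e$ is injective on~$S_e$. Define
  \begin{displaymath}
    D_e=\bigcup_{p\in P_e}[p],\qquad
    \lambda_e(a)=\Bigl(\{p\in P_e:a\in[p]\},\,
    \bigl(f^j_{e-1}(a)\bigr)_{j\in J_e}\Bigr).
  \end{displaymath}
  Then $\lambda_e$ takes at most $K(e)$ values. Property (1) holds
  because the first letters of $w(y)$ and $w(y')$ are $h(y)$
  and~$h(y')$. Note that $\lambda_e(a)$ determines the coordinates of
  $s(a)$ with index in~$J_e$, since $f^j_0$ factors through
  $f^j_{e-1}$.

  Now let $e+k\le d$ and let $A\in\sub Fk$ satisfy $m_k(A)\in[p]$ for
  some $p\in P_e$. Condition (S1) holds in each of the three cases of
  Lemma~\ref{l:children}. In case~(b), the labeling $\lambda_{e+k}$ is
  not constant on~$A$, because distinct children define disjoint sets.
  In case~(c), we have $s(A)\subseteq S_{e+k}$, so some coordinate
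  of~$s$ with index in $J_{e+k}$ is not constant on~$A$; again
  $\lambda_{e+k}$ is not constant on~$A$. Thus, if $\lambda_{e+k}$ is
  constant on~$A$, then we are in case~(a). This gives (S3) and,
  by~\eqref{eq:constant}, property~(2).

  It remains to prove (S2). Let $m_k(A')\in D_e$ and
  $\lambda_{e+k}(A')=\lambda_{e+k}(A)$. Then $s(A)$ and $s(A')$ have
  the same projection on the coordinates in~$J_{e+k}$. Suppose that
  $s$ is not constant on one of $A$ and~$A'$. By the preceding
  paragraph, this common projection has at least two elements. Hence
  both sets fall under case~(c), so $s(A)$ and $s(A')$ are contained
  in~$S_{e+k}$, and therefore they are equal. We have shown that
  either $s$ is constant on each of $A$ and~$A'$, or $s(A)=s(A')$. The
  last assertion of Lemma~\ref{l:children}, applied in both
  directions, now shows that $m_k(A)$ and $m_k(A')$ belong to the same
  sets $[q]$ with $q\in P_e$. Finally, for $j\in J_e$ we have
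  $f^j_{e+k-1}(A)=f^j_{e+k-1}(A')$, and so
  $f^j_{e-1}(m_k(A))=f^j_{e-1}(m_k(A'))$ by the definition of a tower.
  Hence $\lambda_e(m_k(A))=\lambda_e(m_k(A'))$.
\end{proof}

\section{Convergent sequences}
\label{sec:sequences}

We first show that a nontrivial convergent sequence in~$F$ would have
to decompose into further convergent sequences. We then show that the
resulting infinite process of decomposition is impossible.

\begin{Prop}
  \label{p:reducible}
  If $(x_n)_n$ is a nontrivial convergent sequence in~$F$, then there
  is $k\ge2$ such that infinitely many $x_n$ are $k$-reducible.
\end{Prop}

\begin{proof}
  Suppose not. Passing to a subsequence, we may assume that $x_n$ is
  not $k$-reducible for $2\le k\le n$, and that the points $x_n$ have
  pairwise disjoint clopen neighborhoods~$V^n_0$.

  If $V$ is a clopen neighborhood of~$x_n$ and $2\le k\le n$, then the
  compact set $m_k(F^k\setminus V^k)$ does not contain~$x_n$. Hence
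  there are clopen neighborhoods
  $V^n_0\supseteq V^n_1\supseteq\cdots\supseteq V^n_n$ of~$x_n$ such
  that
  \begin{equation}
    \label{eq:nested}
    m_k(A)\in V^n_{j+1}\implies A\subseteq V^n_j
    \qquad(2\le k\le n,\ j<n).
  \end{equation}
  Apply Theorem~\ref{t:bounded} with $d=n$, with $y=y'=x_n$, and with
  the labeling $g$ that records membership in the sets~$V^n_j$. In the
  resulting scheme, replace each $D_e$ by
  $D^n_e=D_e\cap V^n_{n-e}$. We still have a scheme: (S1) is preserved
  by~\eqref{eq:nested}, (S2) is clearly preserved, and (S3) is
  preserved by property~(2) of the theorem. Thus we obtain $K$-bounded
  schemes $(D^n_e,\lambda^n_e)_{e\le n}$ with $x_n\in D^n_0$ and
  $D^n_e\subseteq V^n_0$.

  We may assume that $\lambda^n_e$ takes its values in
  $\Lambda_e=\{1,\ldots,K(e)\}$. Choose rules $\rho^n_{e,k}$ on these
  sets that are followed by the $n$th scheme. For fixed $e$ and~$k$,
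  there are only finitely many possibilities for $\rho^n_{e,k}$. A
  diagonal argument therefore gives rules $\rho_{e,k}$ and integers
  $n_0<n_1<\cdots$ such that $\rho^{n_i}_{e,k}=\rho_{e,k}$ whenever
  $e+k\le i$. Truncate the scheme of index $n_i$ at depth~$i$, and
  append to all its labels a second component equal to $i\bmod2$. The
  schemes so obtained follow a common system of rules on the sets
  $\Lambda_e\times\{0,1\}$: on nonempty sets, it acts as $\rho_{e,k}$
  in the first component and as the minimum in the second.

  By Proposition~\ref{p:gluing}, there is a labeling $w_0$ whose
  second component at $x_{n_i}$ is $i\bmod2$ for every~$i$. This
  contradicts convergence.
\end{proof}

\begin{Cor}
  \label{c:factors}
  Let $(x_n)_{n\in M}$ be a nontrivial convergent sequence in~$F$.
  There are an infinite set $M'\subseteq M$, integers $2\le l\le k$,
  and convergent sequences $(a^1_n),\ldots,(a^l_n)$ indexed by~$M'$,
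  each of them injective or constant, such that for every $n\in M'$
  the points $a^1_n,\ldots,a^l_n$ are distinct and
  $x_n=m_k(\{a^1_n,\ldots,a^l_n\})$.
\end{Cor}

\begin{proof}
  By Proposition~\ref{p:reducible}, there are $k$ and $l$ such that
  infinitely many $x_n$ have a representation of the stated form. Let
  $x=\lim x_n$. Every cluster point $(a^1,\ldots,a^l)$ of the sequence
  $(a^1_n,\ldots,a^l_n)_n$ satisfies $m_k(\{a^1,\ldots,a^l\})=x$. By
  Proposition~\ref{p:unique}, only finitely many tuples do so. A
  sequence in a compact space with finitely many cluster points has a
  convergent subsequence. Along a further subsequence, each coordinate
  is injective or constant.
\end{proof}

The constant sequences in Corollary~\ref{c:factors} need special care.
Their values may be limits of the injective ones, so we cannot
prescribe their labels. Instead, we prepare enough alternative labels
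to prevail over whichever labels they receive. The following lemma,
which serves this purpose, is a variant of the random tournament
argument of Erd\H os~\cite{Erdos}.

\begin{Lemma}
  \label{l:tournament}
  Let $I$ be a nonempty finite set and $c\ge0$ an integer. There are a
  finite set~$I'$, a mapping $\pi:I'\to I$, and an asymmetric relation
  $\succ$ on~$I'$ such that, for all $i\in I$ and
  $j_1,\ldots,j_c\in I'$, some $i'\in\pi^{-1}(i)$ satisfies
  $i'\succ j_1,\ldots,i'\succ j_c$.
\end{Lemma}

\begin{proof}
  Let $I'=I\times\{1,\ldots,b\}$ with $b>c$, let $\pi$ be the
  projection, and orient the pairs of distinct elements of~$I'$
  independently and uniformly at random. For given $i$ and
  $j_1,\ldots,j_c$, at least $b-c$ elements of $\pi^{-1}(i)$ differ
  from $j_1,\ldots,j_c$. Each of them is suitable with probability at
  least~$2^{-c}$, independently of the others. So the probability that
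  the conclusion fails is at most
  $|I|\,(|I|b)^c(1-2^{-c})^{b-c}$, which is less than~$1$ for
  large~$b$.
\end{proof}

\begin{Thm}
  \label{t:main}
  The space $F$ contains no nontrivial convergent sequence. Thus there
  is an infinite separable Stone space that has a continuous totally
  symmetric $n$-mean for every $n\ge2$ and in which every convergent
  sequence is eventually constant.
\end{Thm}

\begin{proof}
  By Lemma~\ref{l:infinite}, it suffices to prove the first assertion.
  Suppose that $(x_n)_{n\in M_0}$ is injective and converges to~$x$,
  with $x_n\ne x$ for all~$n$.

  We construct infinite sets $M_0\supseteq M_1\supseteq\cdots$,
  nonempty finite sets $\Gamma_e$ of nontrivial convergent sequences
  indexed by~$M_e$, and finite sets $C_{e+1}\subseteq F$. The set
  $\Gamma_0$ consists of the given sequence, and we require the
  following for every $e\ge0$.
  \begin{enumerate}[(i)]
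  \item The ranges of the members of~$\Gamma_e$ are pairwise disjoint,
    and none of them contains the limit of a member of~$\Gamma_e$.
  \item For each $\gamma\in\Gamma_e$, there are an integer
    $k(\gamma)$, a nonempty set $\Gamma(\gamma)\subseteq\Gamma_{e+1}$,
    and a set $C(\gamma)\subseteq C_{e+1}$ such that
    $2\le|\Gamma(\gamma)|+|C(\gamma)|\le k(\gamma)$ and
    \begin{displaymath}
      \gamma_n=m_{k(\gamma)}
      \bigl(\{\delta_n:\delta\in\Gamma(\gamma)\}\cup C(\gamma)\bigr)
      \qquad(n\in M_{e+1}).
    \end{displaymath}
  \end{enumerate}
  To pass from $e$ to $e+1$, apply Corollary~\ref{c:factors} to the
  members of $\Gamma_e$ in turn, shrinking the index set each time.
  Each of them has at least one injective factor. Let $\Gamma_{e+1}$
  consist of the injective factors and let $C_{e+1}$ consist of the
  values of the constant ones. Shrink the index set so that any two
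  injective factors agree either everywhere or nowhere, and identify
  those that agree. By injectivity, each index then shares a value
  with only finitely many other indices, and only finitely many terms
  are limits of factors. One more shrinking therefore secures~(i).

  Let $I_0=\{0,1\}$. Obtain $I_{e+1}$, together with
  $\pi:I_{e+1}\to I_e$ and~$\succ$, by applying
  Lemma~\ref{l:tournament} to $I_e$ and $c=|C_{e+1}|$. For all $e\ge0$
  and $i\in I_e$, choose integers $n(e,i)\in M_e$, all distinct.
  By~(i), for each~$e$ the finitely many points $\gamma_{n(e,i)}$
  ($i\in I_e$, $\gamma\in\Gamma_e$) have pairwise disjoint clopen
  neighborhoods $O(e,i,\gamma)$, none of which contains any other term
  of a member of~$\Gamma_e$. Also choose labelings $t_{e+1}$ that are
  injective on~$C_{e+1}$.

  Let $W=\prod_{e\ge0}(I_e\times\Gamma_e)$, and let $Z$ consist of the
  pairs $(y,v)$ such that $v_e=(i,\gamma)$ whenever
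  $y\in O(e,i,\gamma)$. Then $Z$ is closed and $Z_F=F$. We call the
  two components of $v_e$ the \emph{index} and the \emph{tag} of
  $(y,v)$ at level~$e$. Given $B\in\sub Zk$ and $i\in I_{e+1}$, let
  $B'$ consist of the members of~$B$ whose index at level $e+1$
  is~$i$, and put $B''=B\setminus B'$. For $\gamma\in\Gamma_e$, we say
  that $(k,B)$ \emph{matches} $(i,\gamma)$ if
  \begin{itemize}
  \item $k=k(\gamma)$;
  \item the set of tags at level $e+1$ of the members of~$B'$
    is~$\Gamma(\gamma)$;
  \item $i\succ j$ for every index $j$ at level $e+1$ of a member
    of~$B''$;
  \item $t_{e+1}(B''_F)=t_{e+1}(C(\gamma))$.
  \end{itemize}
  A match forces $|B|\ge|\Gamma(\gamma)|+|C(\gamma)|\ge2$. Moreover,
  $(k,B)$ matches at most one pair in $I_{e+1}\times\Gamma_e$. Indeed,
  $i$ is unique because $B'$ is nonempty and $\succ$ is asymmetric.
  Then $k(\gamma)$, $\Gamma(\gamma)$ and $C(\gamma)$ are determined,
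  and they determine $\gamma$ by (i) and~(ii).

  Define the coordinate of $\mu_k(B)$ at level~$e$ by the first of the
  following clauses that applies:
  \begin{enumerate}[(a)]
  \item it is $(i,\gamma)$ if $m_k(B_F)\in O(e,i,\gamma)$;
  \item it is $(\pi(i),\gamma)$ if $(k,B)$ matches
    $(i,\gamma)\in I_{e+1}\times\Gamma_e$;
  \item it is $\min\{v_e:v\in B_W\}$.
  \end{enumerate}
  Each coordinate is defined by finitely many clopen conditions, so
  $\mu_k$ is continuous. Condition (1) of Lemma~\ref{l:recursion}
  holds because singletons match nothing, and condition (2) holds
  by~(a). Let $w=(w_e)_e$ be the mapping given by that lemma.

  Choose $i_0\in I_0$ different from the first component of~$w_0(x)$.
  Recursively, choose $i_{e+1}\in\pi^{-1}(i_e)$ such that
  $i_{e+1}\succ j$ whenever $j$ is the first component of $w_{e+1}(c)$
  for some $c\in C_{e+1}$. In particular, $i_{e+1}$ differs from all
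  these~$j$. Fix $d\ge0$ and put $n=n(d,i_d)$. We claim that
  \begin{equation}
    \label{eq:claim}
    w_e(\gamma_n)=(i_e,\gamma)\qquad(e\le d,\ \gamma\in\Gamma_e).
  \end{equation}
  For $e=d$, this holds because $\gamma_n\in O(d,i_d,\gamma)$. Let
  $e<d$, assume the claim for $e+1$, and let $\gamma\in\Gamma_e$.
  Since $n\in M_{e+1}$, we have $\gamma_n=m_{k(\gamma)}(A)$, where
  $A=\{\delta_n:\delta\in\Gamma(\gamma)\}\cup C(\gamma)$. Put
  $B=\{(a,w(a)):a\in A\}$. By the claim for $e+1$ and the choice
  of~$i_{e+1}$, the pair $(k(\gamma),B)$ matches $(i_{e+1},\gamma)$.
  Clause (a) does not apply at level~$e$, because $n$ differs from
  every $n(e,i)$. So clause (b) gives $w_e(\gamma_n)=(i_e,\gamma)$,
  which proves~\eqref{eq:claim}.

  Taking $e=0$ in~\eqref{eq:claim}, we find that $w_0(x_n)\ne w_0(x)$
  for each of the infinitely many integers $n=n(d,i_d)$. As $w_0$ is a
  labeling, this contradicts the convergence of $(x_n)_n$ to~$x$.
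\end{proof}

Together with Proposition~\ref{p:semilattice}, this yields a
hereditary counterpart of Theorem~\ref{t:no-semilattice} outside the
class of scattered spaces.

\begin{Cor}
  \label{c:hereditary}
  There is an infinite separable Stone space with continuous $n$-means
  for all $n\ge2$ in which no infinite closed subspace has a
  continuous semilattice operation.\qed
\end{Cor}

Our last example records that Theorem~\ref{t:main} applies to many
systems of identities besides those that define means.

\begin{eg}
  \label{eg:linear}
  Consider finitely many operation symbols of positive arities at
  most~$k$, where $k\ge2$. Take any set of identities in which each
  side contains at most one occurrence of an operation symbol and the
  two sides contain the same variables. Interpreting every symbol $f$
  on~$F$ by $f(x_1,\ldots,x_n)=m_k(\{x_1,\ldots,x_n\})$, we obtain
  continuous idempotent operations that satisfy all these identities.
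  Thus, for instance, a continuous idempotent cyclic operation or weak
  near-unanimity operation does not force an infinite compact space to
  contain a nontrivial convergent sequence. The condition on the
  variables cannot be omitted: by~\cite{Uspenskij}, the Mal'tsev
  identities $f(x,y,y)=x=f(y,y,x)$ do force one.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AK}
J.~Almeida and O.~Kl\'ima, \emph{Stone pseudovarieties},
arXiv:1910.03674.

\bibitem{Aumann}
G.~Aumann, \emph{\"Uber R\"aume mit Mittelbildungen}, Math. Ann.
\textbf{119} (1944), 210--215.

\bibitem{BBK}
T.~Banakh, R.~Bonnet, and W.~Kubi\'s, \emph{Means on scattered
compacta}, Topol. Algebra Appl. \textbf{2} (2014), 5--10. Problems are
numbered as in arXiv:1309.2401.

\bibitem{BGR}
T.~Banakh, O.~Gutik, and M.~Rajagopalan, \emph{Compatible algebraic
structures on scattered compacta}, Topology Appl. \textbf{153} (2005),
710--723.

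\bibitem{vanDouwen}
E.~K. van Douwen, \emph{Prime mappings, number of factors and binary
operations}, Dissertationes Math. \textbf{199} (1981).

\bibitem{vDvM}
E.~K. van Douwen and J.~van Mill, \emph{Supercompact spaces}, Topology
Appl. \textbf{13} (1982), 21--32.

\bibitem{Eckmann}
B.~Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv.
\textbf{28} (1954), 329--340.

\bibitem{Erdos}
P.~Erd\H os, \emph{On a problem in graph theory}, Math. Gaz.
\textbf{47} (1963), 220--223.

\bibitem{HMS}
K.~H. Hofmann, M.~Mislove, and A.~Stralka, \emph{The Pontryagin
duality of compact 0-dimensional semilattices and its applications},
Lecture Notes in Math., vol.~396, Springer, 1974.

\bibitem{Mrowka}
S.~Mr\'owka, \emph{On completely regular spaces}, Fund. Math.
\textbf{41} (1954), 105--106.

\bibitem{Uspenskij}
V.~V. Uspenskij, \emph{The Mal'tsev operation on countably compact
spaces}, Comment. Math. Univ. Carolin. \textbf{30} (1989), 395--402.

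\end{thebibliography}

\end{document}
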